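\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{On Universal Point Sets of Size $n$: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Cardinal, Hoffmann, and Kusters proved that for every set of $n\ge 15$ points
  in the plane, some planar graph on $n$ vertices has no plane straight-line
  embedding on that set. Their proof depends on a lower bound for the
  rectilinear crossing number of complete graphs. We give a short,
  self-contained proof for the same range of $n$. It replaces the crossing
  number bound by a pigeonhole argument about at most four points inside a
  triangle.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A \emph{plane straight-line embedding} of a graph on a set $P\subset\R^2$ places
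the vertices at distinct points of $P$ and draws the edges as line segments, so
that no edge passes through a vertex and no two edges cross. The set $P$ is
\emph{$n$-universal} if all planar graphs on $n$ vertices have such an embedding
on $P$.

The classical grid drawings~\cite{FPP90,Sch90} provide $n$-universal sets of size
$O(n^2)$, and a recent preprint of Gordon~\cite{Gor26} reduces the size to
$n^{1+o(1)}$. In the other direction, Scheucher, Schrezenmaier, and
Steiner~\cite{SSS20} showed that $(1.293-o(1))n$ points are needed, strengthening
a bound of Kurowski~\cite{Kur04}. Kobourov asked how large $n$ can be if exactly
$n$ points are to suffice. We give a simpler proof of the following result on his
question.

\begin{theorem}[Cardinal, Hoffmann, and Kusters~\cite{CHK15}]
  \label{thm:main}
  If $n\ge 15$, then no set of $n$ points in the plane is $n$-universal.
\end{theorem}

The proof in~\cite{CHK15}, which builds on Kurowski's counting method, exhibits
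$2^{n-4}(n-3)!$ labeled planar graphs, no two of which can use the same ordering
of the points. This number exceeds $n!$ for $n\ge16$, a fact also exploited by
Steiner~\cite{Ste23}. To obtain the full theorem, however, one has to rule out
about a quarter of all orderings. For this purpose Cardinal et al.\ discard the
orderings that begin with four points in convex position. They perturb the points
into general position and estimate the number of convex quadruples from the
rectilinear crossing number bound of \'Abrego and
Fern\'andez-Merchant~\cite{AF05} and Lov\'asz et al.~\cite{LVWW04}, which in turn
rests on a lower bound for the number of $(\le k)$-sets.

Our observation is that none of this machinery is needed once we look beyond the
first four points. \emph{Every} initial segment of a usable ordering has a
triangular convex hull, and the segments of lengths four, five, and seven already
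rule out enough orderings. The resulting proof uses no outside result except
Euler's formula, and it allows collinear points throughout.

\paragraph{Overview.}
Section~\ref{sec:large} derives Theorem~\ref{thm:main} from two lemmas.
Lemma~\ref{lem:count} is the counting argument of~\cite{CHK15}, restated in terms
of orderings and proved in full. Lemma~\ref{lem:subsets} takes the place of the
crossing number bound. Its first part is Esther Klein's observation on five
points~\cite{ES35}. The new step is to combine it with the second part, on seven
points. Both parts follow by looking at the three triangles around an interior
point, a standard device for embedding planar 3-trees that also appears
in~\cite{CHK15}. In Section~\ref{sec:small} we explain why the argument stops at
$n=15$.

\section{Large Point Sets}
\label{sec:large}

Call a finite point set \emph{triangular} if three of its points, the
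\emph{corners}, span a triangle that has all the other points, the \emph{inner}
points, in its interior. Call an ordering $p_1,\dots,p_n$ of a point set
\emph{good} if $\{p_1,\dots,p_k\}$ is triangular for every $k=4,\dots,n$.

By Euler's formula, a simple plane graph with $k\ge4$ vertices and $3k-6$ edges
has $2k-4$ faces, and each of them, including the outer face, is bounded by a
3-cycle. Different faces have different vertex triples, since a 3-cycle with a
face on each side leaves no room for a fourth vertex.

\begin{lemma}
  \label{lem:count}
  An $n$-universal set $P$ of $n\ge4$ points has at least $2^{n-4}(n-3)!$ good
  orderings.
\end{lemma}
\begin{proof}
  Start with a plane $K_4$ on the vertices $1,2,3,4$. For $k=5,\dots,n$, put a
  new vertex $k$ into one of the $2k-6$ faces and join it to the three vertices
  of that face. The neighbors of $k$ with smaller labels identify the chosen
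  face, so we obtain
  \[
    4\cdot 6\cdots(2n-6)=2^{n-4}(n-3)!
  \]
  different labeled planar graphs. For each of them fix a plane straight-line
  embedding on $P$, and record the ordering $p_1,\dots,p_n$ in which $p_k$ is the
  position of vertex $k$.

  This ordering is good: for $k\ge4$, the vertices $1,\dots,k$ induce $3k-6$
  edges, so the outer face of their drawing is bounded by a triangle.

  Moreover, the ordering determines the graph. The first four points form a
  $K_4$. Once the drawing on $p_1,\dots,p_{k-1}$ is known, the point $p_k$ lies
  in one of its faces. The three edges from $p_k$ to earlier points cannot leave
  this face, so they end at its three vertices. Hence different graphs give
  different good orderings.
\end{proof}

Next we show that a triangular set cannot have only triangular subsets.

\begin{lemma}
  \label{lem:subsets}
  Let $S$ be a triangular set.
  \begin{enumerate}[(i)]
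  \item If $|S|=5$, then at most $4$ of its $5$ four-point subsets are
    triangular.
  \item If $|S|=7$, then at most $19$ of its $21$ five-point subsets are
    triangular.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $a,b,c$ be the corners of $S$. The \emph{cells} of an inner point $p$ are
  the three disjoint open triangles $pab$, $pbc$, and $pca$. We examine only the
  subsets $X\subset S$ that contain exactly two of $a,b,c$. If such an $X$ is
  triangular, then these two points are corners of $X$, as they are extreme in
  $S$. The third corner of $X$ is an inner point $p$ of $S$, and we \emph{charge}
  $X$ to $p$. The remaining points of $X$ lie in a common cell of $p$. Together
  with $p$ they determine this cell, and hence $X$.

  (i) Three four-point subsets contain exactly two of $a,b,c$. Each of the two
  inner points is charged at most once. So one of these three subsets is not
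  triangular.

  (ii) There are $3\cdot\binom43=12$ five-point subsets that contain exactly two
  of $a,b,c$. An inner point $p$ is charged once for each pair of inner points
  that share a cell of $p$. This gives three charges if one cell of $p$ contains
  all three other inner points, and at most one charge otherwise. In the former
  case, $p$ is the unique inner point farthest from one of the lines $ab$, $bc$,
  $ca$, and this can hold for at most three of the four inner points. So there
  are at most $3+3+3+1=10$ charges, and two of the twelve subsets are not
  triangular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Suppose that $P$ is an $n$-universal set of $n\ge15$ points. Order $P$
  uniformly at random and let $P_k$ be the set of the first $k$ points. Given
  $P_7$, the set $P_5$ is a uniformly random five-point subset of $P_7$. Given
  both, $P_4$ is a uniformly random four-point subset of $P_5$. In a good
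  ordering all three sets are triangular, and by Lemma~\ref{lem:subsets} this has
  probability at most $\frac{19}{21}\cdot\frac45$. With Lemma~\ref{lem:count} we
  get
  \[
    \frac{2^{n-4}}{n(n-1)(n-2)}
    \;\le\;\Pr[\text{the ordering is good}]
    \;\le\;\frac{19}{21}\cdot\frac45\;<\;\frac34 .
  \]
  For $n=15$ the left-hand side is $2048/2730>3/4$. Passing from $n$ to $n+1$
  multiplies it by $2(n-2)/(n+1)>1$. Thus we have a contradiction for every
  $n\ge15$.
\end{proof}

The graphs in Lemma~\ref{lem:count} are planar 3-trees. As in~\cite{CHK15}, the
theorem therefore remains true if only planar 3-trees have to be embedded.

\section{Small Point Sets}
\label{sec:small}

Computer enumeration has shown that $n$-universal sets of size $n$ exist for
$n\le10$~\cite{CHK15} but not for $n=11$~\cite{SSS20}. As far as we know, the
cases $n=12,13,14$ are open.

No sharper general bound on the number of good orderings would extend the proof
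above to $n=14$. To see this, take three open rays from the origin at angles of
$120^\circ$ to each other, and place five, five, and four points on them. A subset
that meets all three rays is triangular, with its outermost points on the rays as
corners. So an ordering is good whenever its first four points meet all three
rays. The fraction of such orderings is
\[
  \frac{2\cdot\binom52\cdot5\cdot4+\binom42\cdot5\cdot5}{\binom{14}{4}}
  =\frac{550}{1001}>\frac12,
\]
whereas Lemma~\ref{lem:count} requires only a fraction of $1024/2184<1/2$.

\end{document}
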